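\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\allowdisplaybreaks
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\db}{\bar\partial}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bv}{\mathbf{v}}
\def\egaldef{\stackrel{\textnormal{\tiny def}}{=}}
\let\phi=\varphi
\let\epsilon=\varepsilon

\begin{document}

\title[The Poisson--Boltzmann equation in a wedge]{The nonlinear Poisson--Boltzmann equation in a wedge: Exact solution via scalar Riemann--Hilbert problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
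The Poisson--Boltzmann, or elliptic sinh-Gordon, equation $\Delta u=\sinh u$ has classical exact solutions for a flat wall and for a charged line, whereas edges have been treated by linearization or numerically. We solve it in a wedge of any opening, convex or not, whose faces are held at arbitrary constant potentials. The solution is expressed by two Fredholm determinants, whose explicit kernel comes from a scalar boundary value problem. We deduce closed formulas for the edge behavior of the surface charge, and for the corner terms in the charge and free energy of a polygon. The solution extends to integrable nonlinear Robin conditions and to the elliptic sine-Gordon equation.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The nonlinear double layer in a wedge}
Gouy \cite{Go} and Chapman \cite{Ch} described the potential in a symmetric electrolyte by the equation $\Delta u=\sinh u$, and solved it in the half-plane $y>0$. For a wall at potential $V$, the solution and the surface charge $\sigma=-u_y|_{y=0}$ are given by
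\begin{equation}\label{eq:GC}
\tanh(u/4)=\tanh(V/4)\,e^{-y},\qquad \sigma=2\sinh(V/2).
\end{equation}
The second relation is known as the Grahame equation. Few other geometries have been solved since. The charged line leads to a Painlev\'e III function \cite{MTW,TW}, and some flat walls with modulated charge correspond to two-soliton solutions \cite{ST}. The introduction of \cite{ST} reviews the known cases.

The simplest domain with an edge is a wedge of opening $\beta\in(0,2\pi]$. It describes a groove for $\beta<\pi$, a ridge for $\beta>\pi$, and the rim of a thin plate for $\beta=2\pi$. It also governs the corner layers of singularly perturbed semilinear problems in polygons, see \cite{KK}, where the corner function is defined implicitly by a nonlinear problem in a sector. For the linearized equation, wedges can be solved by integral transforms \cite{Chou,KKL}, and the contribution of a corner is the constant found in \cite{BS} for the heat content. For the nonlinear equation, wedge problems have been solved numerically, see e.g.\ \cite{DH}.

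The same question arises in the theory of integrable equations. Constant Dirichlet data belong to the integrable, or linearizable, boundary conditions for the sine- and sinh-Gordon equations \cite{Sk,GZ,Fo}. For the elliptic sine-Gordon equation, a formal Riemann--Hilbert representation in the quarter plane was given in \cite{Pe}. In a semi-strip, with constant data on the short side and zero data on the others, the problem was reduced to a matrix Riemann--Hilbert problem with explicit jumps \cite{FP,LF}. These domains have right angles. Explicit entire solutions \cite{LW} also provide examples for special angles and boundary values. We know of no earlier solution at a general angle, for either equation.

\subsection{Main results and outline of the method}
Theorem~\ref{thm:main} gives the solution explicitly for every opening $\beta$ and every pair of real potentials $V_1,V_2$, with no smallness assumption. When $V_1=V_2=V$, it has two consequences which involve no determinant. First, with $\nu=\pi/\beta$, the Grahame equation at distance $r\to0$ from an edge with $\beta>\pi/2$ becomes
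\[
\sigma(r)\sim\frac{2^{2-\nu}}{\Gamma(\nu)\sin(\pi\nu/2)}\,\sinh\Bigl(\frac{\nu V}{2}\Bigr)\,r^{\nu-1},
\]
see Theorem~\ref{thm:edge}. Second, the excess charge and free energy of a corner of any angle are single integrals of elementary functions. This determines the charge and free energy of any polygon up to an exponentially small error, see Theorem~\ref{thm:charge} and Corollary~\ref{cor:polygon}.

The proof of Theorem~\ref{thm:main} starts from the determinantal solutions of Section~\ref{sec:model}, which depend on a measure $\mu$, and has three steps:
\begin{enumerate}[label=(\roman*)]
\item showing that the nonlinear solution is constant on a face as soon as $\mu$ satisfies a \emph{linear, scalar} reflection equation (Section~\ref{sec:reflection});
\item solving the reflection equations of the two faces together (Section~\ref{sec:solving});
\item identifying the result with the bounded solution, by comparing Taylor coefficients in the boundary data. This avoids any fine analysis of the determinants at the vertex.
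\end{enumerate}
Section~\ref{sec:charge} deals with the charge, and Section~\ref{sec:ext} with Robin conditions and the sine-Gordon equation. Section~\ref{sec:comp} compares the results with the linear theory.

Several ingredients are not new. Determinantal solutions go back to \cite{Hi,MTW,Po}. The reflection symmetry of spectral data at a single integrable boundary is known in various forms \cite{Sk,SSW,Fo}; we give a direct proof of the form needed here. Step (ii) uses Malyuzhinets' method for linear diffraction \cite{Ma}. We patch representations valid in convex parts of the wedge, on the universal covering of the characteristic curve, and so reach a scalar problem in the non-convex case too; this technique is used for reflected Brownian motion in \cite{FFR}. Evaluating a solution of the Lax pair at the apex of a cone, as in Section~\ref{sec:charge}, is an idea found in \cite{LZ}.

\section{The Poisson--Boltzmann potential in a wedge}\label{sec:model}

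\subsection{Definition of the potential}
Write $z=x+iy=re^{i\phi}$, $\partial=\partial_z$ and $\db=\partial_{\bar z}$. Fix $\beta\in(0,2\pi]$, put $\nu\egaldef\pi/\beta$, and let
\[
W\egaldef\{r>0,\ 0\le\phi\le\beta\}.
\]
The faces $\Gamma_1=\{\phi=0\}$ and $\Gamma_2=\{\phi=\beta\}$ are regarded as distinct when $\beta=2\pi$. The vertex does not belong to $W$, and $\partial_n$ denotes the outward normal derivative. Given $V_1,V_2\in\Rr$, we look for $u$ in the space $C_b(W)$ of bounded continuous functions such that
\begin{equation}\label{eq:PB}
\boxed{\Delta u=\sinh u\ \text{ inside } W,\qquad u=V_j\ \text{ on }\Gamma_j.}
\end{equation}

\begin{lem}\label{lem:PL}
Let $w$ be continuous on $W$, vanish on the faces, and satisfy $\Delta w=cw$ with $c\ge0$. If $w=O((1+|\log r|)^n)$ for some $n$, then $w=0$.
\end{lem}
\begin{proof}
By the maximum principle, $|w|$ lies below every positive multiple of the harmonic function $(r^{\nu/2}+r^{-\nu/2})\cos(\nu(\phi-\beta/2)/2)$.
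\end{proof}

\begin{prop}\label{prop:exist}
Problem \eqref{eq:PB} has a unique bounded solution. It is smooth on $W$, and the map $(V_1,V_2)\mapsto u\in C_b(W)$ is real analytic. If $V_1=V_2=V$, there is $\kappa\in(0,1/2)$ such that, locally uniformly in $V$,
\begin{equation}\label{eq:holder}
u-V=O(r^\kappa),\qquad \nabla u=O(r^{\kappa-1})\qquad(r\to0).
\end{equation}
\end{prop}
\begin{proof}
The constants $\pm\max|V_j|$ are a super- and a subsolution, which gives existence. Uniqueness follows from Lemma~\ref{lem:PL}, and smoothness from elliptic regularity.

Let $U$ be the bounded solution of $\Delta U=U$ with the same data. Let $\Gr=(1-\Delta)^{-1}$ with Dirichlet conditions, a bounded operator on $C_b(W)$. Then $u+\Gr(\sinh u-u)=U$. The differential $1+\Gr(\cosh u-1)$ of the left-hand side has the bounded inverse $1-(\cosh u-\Delta)^{-1}(\cosh u-1)$, so the analytic implicit function theorem applies.

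The first bound in \eqref{eq:holder} follows from the barrier $r^\kappa\cos(\kappa'(\phi-\beta/2))$ with $\kappa<\kappa'<\nu$. The second follows from the first by rescaled gradient estimates.
\end{proof}

\subsection{Determinantal solutions}
For complex $\alpha$ and $\theta$, set
\[
E_\alpha(z)\egaldef e^{-r\cos(\phi-\alpha)},\qquad \chi_\theta(\alpha)\egaldef i\tan\frac{\theta-\alpha}{2}.
\]
A measure $\mu$ is called \emph{admissible} if it consists of finitely many atoms on $\Rr$ and a bounded continuous complex density on a line $\Re\alpha=\omega$, and if the real parts of its support lie in an interval of length less than $\pi$. In the half-plane $|\phi-\omega|<\pi/2$, define
\begin{equation}\label{eq:tau}
\tau_\pm[\mu](z)\egaldef\sum_{n\ge0}\frac{(\pm1)^n}{n!}\int\prod_{j<l}\Bigl(-\tan^2\frac{\alpha_j-\alpha_l}{2}\Bigr)\prod_{j=1}^nE_{\alpha_j}(z)\,\dd\mu(\alpha_j).
\end{equation}
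By Cauchy's formula, the first product is $\det[1/\cos((\alpha_j-\alpha_l)/2)]$. Thus $\tau_\pm$ is the Fredholm determinant $\det(1\pm K)$ of the operator
\[
(Kf)(\alpha)=\int\frac{f(\alpha')E_{\alpha'}(z)}{\cos((\alpha-\alpha')/2)}\,\dd\mu(\alpha').
\]
The cosine is bounded away from $0$ on the support. Hadamard's inequality therefore shows that $\tau_\pm$ is real analytic in $z$ and that
\begin{equation}\label{eq:had}
|\tau_\pm-1|\le\sum_{n\ge1}\frac{n^{n/2}}{n!}\Bigl(C\int|E_\alpha(z)|\,\dd|\mu|\Bigr)^n,
\end{equation}
where $C$ depends only on the support. The following classical facts are proved in Appendix~\ref{app}.

\begin{prop}\label{prop:lax}
Near a point where $\tau_+\tau_-\ne0$, let $u=2\log(\tau_+/\tau_-)$. Then
\begin{equation}\label{eq:hess}
\Delta\log\tau_\pm=\frac{1-e^{\mp u}}4,\quad
\partial^2\log(\tau_+\tau_-)=-\frac{(\partial u)^2}4,\quad
\db^2\log(\tau_+\tau_-)=-\frac{(\db u)^2}4.
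\end{equation}
In particular $\Delta u=\sinh u$. If $|\Re(\theta-\alpha)|<\pi$ on the support of $\mu$, the functions $p_\pm(z,\theta)\egaldef e^{\pm u/4}\tau_\pm[\chi_\theta\mu]/\tau_\pm[\mu]$ satisfy
\begin{align}
\partial_xp_\pm&=\Bigl(\frac{\cos\theta}2\mp\frac{iu_y}4\Bigr)p_\pm-\frac12\cos\Bigl(\theta\mp\frac{iu}2\Bigr)p_\mp,\label{eq:laxx}\\
\partial_yp_\pm&=\Bigl(\frac{\sin\theta}2\pm\frac{iu_x}4\Bigr)p_\pm-\frac12\sin\Bigl(\theta\mp\frac{iu}2\Bigr)p_\mp.\label{eq:laxy}
\end{align}
\end{prop}

\section{The reflection equation}\label{sec:reflection}

We look for a condition on $\mu$ which makes $\tau_+/\tau_-$ constant on $\Gamma_1$. It rests on a parity property of Vandermonde determinants.

\begin{lem}\label{lem:vdm}
In the polynomial
\[
P(X,Y)=\prod_{1\le j<l\le n}(s_j-s_l)^2\prod_{j=1}^n(s_j-X)(s_j-Y),
\]
keep only the monomials which are odd in each $s_j$, and call the result $P^{\rm o}(X,Y)$. If $n$ is even, $P^{\rm o}$ is even in $Y$. If $n$ is odd, $P^{\rm o}$ is the product of $X+Y$ and a polynomial even in $Y$.
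\end{lem}
\begin{proof}
As a product of two Vandermonde determinants,
\[
P=\sum_{\varsigma,\varsigma'}\operatorname{sgn}(\varsigma\varsigma')\,X^{\varsigma(0)}Y^{\varsigma'(0)}\prod_{j=1}^ns_j^{\varsigma(j)+\varsigma'(j)},
\]
where $\varsigma,\varsigma'$ run over the permutations of $\{0,\dots,n\}$. We keep the pairs for which $\varsigma(j)$ and $\varsigma'(j)$ have opposite parities for all $j\ge1$.

If $n$ is even, $\{0,\dots,n\}$ has one more even element than odd ones, which forces both $\varsigma(0)$ and $\varsigma'(0)$ to be even. If $n$ is odd, the same count shows that they have opposite parities. In that case, compose both permutations with the involution exchanging $2k$ and $2k+1$ for every $k$. This preserves the sign and the exponents of the $s_j$, and it exchanges $X^{2k+1}Y^{2l}$ with $X^{2k}Y^{2l+1}$.
\end{proof}

A measure $m$ supported in the strip $|\Re\alpha|<\pi/2$ is called \emph{odd} if
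\[
\int f(-\alpha)\,\dd m(\alpha)=-\int f(\alpha)\,\dd m(\alpha)
\]
for every $f$ which is holomorphic in this strip and decays faster than any exponential in closed substrips. Put
\[
\rho_a(\alpha)\egaldef\frac{\cosh a+\sin\alpha}{1+\sin\alpha}.
\]

\begin{prop}\label{prop:refl}
Let $a\in\Rr$, and let $\mu$ be admissible with $|\omega|<\pi/2$. Assume that
\begin{equation}\label{eq:refl}
\boxed{\mu=\tanh(a/2)\,\delta_{\pi/2}+\mu',\qquad \rho_a\,\mu'\ \text{is odd},}
\end{equation}
with $\mu'$ supported in $|\Re\alpha|<\pi/2$. Then $\tau_+=e^a\tau_-$ on $\Gamma_1$.
\end{prop}
\begin{proof}
Write $\gamma=\tanh(a/2)$, $c=\cosh a$, $s_j=\sin\alpha_j$ and $m=\rho_a\mu'$. On $\Gamma_1$, the function $E_\alpha=e^{-x\cos\alpha}$ is even in $\alpha$, and $E_{\pi/2}=1$. In \eqref{eq:tau}, at most one variable can sit at the atom $\pi/2$, and $-\tan^2((\pi/2-\alpha_j)/2)=(s_j-1)/(s_j+1)$. Hence
\[
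\tau_\pm=\sum_{n\ge0}\frac{(\pm1)^n}{n!}(I_n\pm\gamma J_n).
\]
Here $I_n$ is the $n$-fold integral in \eqref{eq:tau} for $\mu'$, and $J_n$ is the same integral with the extra factor $\prod_j(s_j-1)/(s_j+1)$. We have
\[
\tan\frac{\alpha_j-\alpha_l}2=\frac{s_j-s_l}{\cos\alpha_j+\cos\alpha_l},\qquad
\dd\mu'(\alpha_j)=\frac{(s_j+1)(s_j-c)}{s_j^2-c^2}\,\dd m(\alpha_j),
\]
and these denominators do not vanish in the strip. It follows that
\[
I_n=\int\Phi\,P(c,-1)\,\dd m^{\otimes n},\qquad J_n=\int\Phi\,P(c,1)\,\dd m^{\otimes n},
\]
for one function $\Phi$ which is holomorphic, rapidly decaying and even in each variable. Since $m$ is odd, $P$ may be replaced by $P^{\rm o}$. Lemma~\ref{lem:vdm} gives $I_n=J_n$ for even $n$, and $I_n=\frac{c-1}{c+1}J_n=\gamma^2J_n$ for odd $n$. Therefore
\[
\tau_\pm=(1\pm\gamma)\Bigl(\sum_{n\text{ even}}\frac{J_n}{n!}+\gamma\sum_{n\text{ odd}}\frac{J_n}{n!}\Bigr),
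\]
and $(1+\gamma)/(1-\gamma)=e^a$.
\end{proof}

\section{Solving the Dirichlet problem}\label{sec:solving}

We now build a measure which satisfies \eqref{eq:refl} with respect to both faces. For $|\Re\xi|+|\Im a|<\beta+\pi/2$, introduce the function of Malyuzhinets type
\begin{equation}\label{eq:M}
M_a(\xi)\egaldef\exp\Bigl(-\int_0^\infty\frac{(1-\cos ak)\cosh\xi k}{\cosh(\pi k/2)\sinh\beta k}\,\frac{\dd k}k\Bigr).
\end{equation}
It is holomorphic, even in $\xi$ and in $a$, and bounded in closed substrips. By the Riemann--Lebesgue lemma, it tends to $1$ as $|\Im\xi|\to\infty$.

\begin{lem}\label{lem:M}
For real $a$, the function $M_a(\beta-\alpha)\rho_a(\alpha)$ is even in $|\Re\alpha|<\pi/2$. Moreover,
\[
M_a\Bigl(\frac\pi2\Bigr)=\frac1{\cosh(\nu a/2)},\qquad M_a\Bigl(\beta-\frac\pi2\Bigr)=\frac{\nu\tanh(a/2)}{\sinh(\nu a/2)}.
\]
\end{lem}
\begin{proof}
Expanding in exponentials and using Euler's products, one has, for $|\Im t|<\pi$,
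\begin{equation}\label{eq:int}
\int_0^\infty\frac{1-\cos tk}{k\sinh\pi k}\dd k=\log\cosh\frac t2,\quad
\int_0^\infty\frac{1-\cos ak}{k}(\coth\beta k-1)\dd k=\log\frac{\sinh(\nu a/2)}{\nu a/2}.
\end{equation}
With $\alpha=\pi/2+it$, we have $\rho_a=\cosh\frac{t+a}2\cosh\frac{t-a}2/\cosh^2\frac t2$. The first formula gives
\[
\log\rho_a(\alpha)=2\int_0^\infty\frac{(1-\cos ak)\cosh((\alpha-\pi/2)k)}{k\sinh\pi k}\,\dd k,
\]
whence
\[
\log\frac{\rho_a(-\alpha)}{\rho_a(\alpha)}=2\int_0^\infty\frac{(1-\cos ak)\sinh\alpha k}{k\cosh(\pi k/2)}\,\dd k=\log\frac{M_a(\beta-\alpha)}{M_a(\beta+\alpha)}.
\]
The value at $\pi/2$ is the first formula in \eqref{eq:int}, rescaled. At $\xi=\beta-\pi/2$, the ratio of hyperbolic functions in \eqref{eq:M} equals $\coth\beta k-\coth\pi k+1/\sinh\pi k$, and \eqref{eq:int} gives the stated value.
\end{proof}

Set $a_j=V_j/2$, $\gamma_j=\tanh(a_j/2)$, $S_j=\sinh(\nu a_j/2)$, $C_j=\cosh(\nu a_j/2)$, and
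\[
G(\alpha)\egaldef M_{a_1}(\beta-\alpha)M_{a_2}(\alpha),\qquad
H(\alpha)\egaldef\frac12\Bigl(S_1C_2\cot\frac{\nu\alpha}2+C_1S_2\tan\frac{\nu\alpha}2\Bigr).
\]
The function $H$ is odd. Its residue at $k\beta$ is $h_k=S_1C_2/\nu$ for even $k$, and $h_k=-C_1S_2/\nu$ for odd $k$. In the strip $\Sigma\egaldef\{-\pi/2<\Re\alpha<\beta+\pi/2\}$, let
\begin{equation}\label{eq:T}
\boxed{T(\alpha)\egaldef G(\alpha)\Bigl(H\Bigl(\alpha-\frac\pi2\Bigr)+H\Bigl(\alpha+\frac\pi2\Bigr)\Bigr).}
\end{equation}
The poles in $\Sigma$ of the first term are among the points $\eta_k\egaldef\pi/2-k\beta$, $k\ge0$. Those of the second are among the points $\beta-\eta_k=-\eta_{k+1}$, $k\ge0$. From now on, $\omega$ denotes a real point of $\Sigma$ which is not congruent to $\pm\pi/2$ modulo $\beta$. Orienting the line upwards, we define
\begin{equation}\label{eq:mu}
\mu_\omega\egaldef\frac{T(\alpha)\,\dd\alpha}{2\pi i}\bigg|_{\Re\alpha=\omega}
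+\sum_{k\ge0,\ \eta_k>\omega}w_k\,\delta_{\eta_k}+\sum_{k\ge0,\ \beta-\eta_k<\omega}w_k'\,\delta_{\beta-\eta_k},
\end{equation}
where $w_k=h_kG(\eta_k)$ and $w_k'=-h_{k+1}G(\beta-\eta_k)$. This measure is admissible, since the real parts of its support lie in $[\min(\omega,\beta-\pi/2),\max(\omega,\pi/2)]$, which has length less than $\pi$.

\begin{lem}\label{lem:mu}
The measures $\mu_\omega$ have the following properties.
\begin{enumerate}[label={\rm(\arabic*)}]
\item For $z\in W$, the value $\tau_\pm[\mu_\omega](z)$ is the same for all $\omega$ with $|\omega-\phi|<\pi/2$.
\item The map $\alpha\mapsto\beta-\alpha$ sends $\mu_\omega$ to the measure $\mu_{\beta-\omega}$ associated with $(V_2,V_1)$.
\item For small $\omega>0$, the measure $\mu_\omega$ satisfies \eqref{eq:refl} with $a=a_1$.
\item We have $w_0=\gamma_1$, $w_0'=\gamma_2$ and, for $k\ge1$ with $\eta_k>0$,
\begin{equation}\label{eq:rec}
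w_k=-\frac{\rho_{a_1}(-\eta_k)}{\rho_{a_1}(\eta_k)}\,w'_{k-1},\qquad
w_k'=-\frac{\rho_{a_2}(-\eta_k)}{\rho_{a_2}(\eta_k)}\,w_{k-1}.
\end{equation}
For $\omega\in[0,\beta]$, the weights and the bounded density of $\mu_\omega$ extend holomorphically to $|\Im a_1|,|\Im a_2|<\pi/2$. They vanish at $a_1=a_2=0$.
\end{enumerate}
\end{lem}
\begin{proof}
When the line in \eqref{eq:mu} crosses a pole, the change in the atoms compensates the residue. So $\int f\dd\mu_\omega=\int f\dd\mu_{\omega'}$ if $f$ is holomorphic between the two lines and $fT$ decays exponentially there. If $\omega$ and $\omega'$ are close to a given point, both supports lie in one strip of width less than $\pi$. We can then change the measure in \eqref{eq:tau} one variable at a time, which proves (1). Point (2) is read off the definitions.

Lemma~\ref{lem:M} gives $w_0=\nu^{-1}S_1C_2M_{a_1}(\beta-\pi/2)M_{a_2}(\pi/2)=\gamma_1$. It also shows that $\rho_{a_1}G$ is even. Hence $\rho_{a_1}T$ is odd, and
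\begin{equation}\label{eq:pair}
\rho_{a_1}(\eta_k)w_k=-\rho_{a_1}(-\eta_k)w'_{k-1}\qquad\text{whenever }|\eta_k|<\pi/2.
\end{equation}
Consequently $\alpha\mapsto-\alpha$ sends $m_\omega=\rho_{a_1}(\mu_\omega-\gamma_1\delta_{\pi/2})$ to $-m_{-\omega}$. As $m_\omega$ and $m_{-\omega}$ agree on holomorphic test functions, (3) follows.

The formulas in (4) come from \eqref{eq:pair} and (2). For $\omega\in[0,\beta]$, only indices with $\eta_k>0$ occur in \eqref{eq:mu}. For these, $\rho_a(\eta_k)\neq0$ when $|\Im a|<\pi/2$, because $\Re\cosh a>0$. The statement about the density is clear from \eqref{eq:M}.
\end{proof}

\begin{thm}\label{thm:main}
Let $\beta\in(0,2\pi]$ and $V_1,V_2\in\Rr$. For $z\in W$, choose any $\omega$ with $|\omega-\phi|<\pi/2$. Then $\tau_\pm[\mu_\omega](z)>0$, and the bounded solution of \eqref{eq:PB} is
\begin{equation}\label{eq:sol}
\boxed{u(z)=2\log\frac{\tau_+[\mu_\omega](z)}{\tau_-[\mu_\omega](z)}.}
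\end{equation}
\end{thm}
\begin{proof}
Replace $V_j$ by $tV_j$. By Proposition~\ref{prop:exist}, the bounded solution has an expansion $\sum_{n\ge1}u_nt^n$ with $u_n\in C_b(W)$. These coefficients satisfy
\begin{equation}\label{eq:taylor}
(\Delta-1)u_n=\mathcal P_n(u_1,\dots,u_{n-1}),\qquad u_1|_{\Gamma_j}=V_j,\qquad u_n|_{\Gamma_j}=0\quad(n\ge2),
\end{equation}
for universal polynomials $\mathcal P_n$.

By Lemma~\ref{lem:mu}, $\tau_\pm(z)$ is well defined on $W$, holomorphic in $t$ near the real axis, and equal to $1$ at $t=0$. Thus $\tilde u=2\log(\tau_+/\tau_-)=\sum_{n\ge1}\tilde u_nt^n$ is defined for small $t$, locally uniformly in $z$. It solves the equation by Proposition~\ref{prop:lax}. For small real $t$, it equals $tV_j$ on $\Gamma_j$, by Proposition~\ref{prop:refl} and points (2) and (3) of Lemma~\ref{lem:mu}. So the $\tilde u_n$ also satisfy \eqref{eq:taylor}.

To bound them, choose finitely many $\omega\in[0,\beta]$ such that each $\phi\in[0,\beta]$ is within $\pi/4$ of one of them. For that $\omega$, all atoms are within $\pi/2$ of $\phi$, so $|E_\alpha|\le1$ at the atoms. On the line, $|E_\alpha|\le\exp(-r\cosh(\Im\alpha)/\sqrt2)$. Therefore, for small complex $t$ and uniformly on $W$,
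\[
\int|E_\alpha(z)|\,\dd|\mu_\omega|=O\bigl(|t|(1+|\log r|)\bigr).
\]
By \eqref{eq:had}, there is $c>0$ such that $|\tau_\pm-1|\le1/2$ when $|t|\le c/(1+|\log r|)$. Cauchy's inequalities give $\tilde u_n=O((1+|\log r|)^n)$. Lemma~\ref{lem:PL} and induction now yield $\tilde u_n=u_n$ for all $n$.

For each $z$, we have thus proved $\tau_+=e^{u/2}\tau_-$ for small $t$. Both sides are analytic in $t\in\Rr$, so this identity holds at $t=1$.

It remains to exclude zeros. The functions $\tau_\pm$ are real, since the weights are real and $T(\bar\alpha)=\overline{T(\alpha)}$. Fix a ray. As $r\to\infty$, $\tau_\pm$ tends to $1$ if the ray is interior, and to $1\pm\gamma_j>0$ if it is $\Gamma_j$. Suppose that $\tau_+\tau_-$ vanishes on the ray, and let $r_0>0$ be its last zero. For $r>r_0$, equations \eqref{eq:hess} express $\partial_r^2\log(\tau_+\tau_-)$ as a continuous function of $u$ and $\nabla u$, which stay bounded as $r\downarrow r_0$. Then $\log(\tau_+\tau_-)$ stays bounded too, a contradiction.
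\end{proof}

\section{The charge of an edge}\label{sec:charge}

In this section $V_1=V_2=V=2a$, and $\sigma(r)\egaldef\partial_nu$ is the surface charge on either face. Formula \eqref{eq:T} becomes
\begin{equation}\label{eq:Tsym}
T(\alpha)=G(\alpha)\,\frac{\sinh(\nu a)\cos(\pi\nu/2)\sin\nu\alpha}{\sin^2\nu\alpha-\sin^2(\pi\nu/2)}.
\end{equation}
This decays exponentially, so $\mu_\omega$ is finite. Hence $\tau_\pm$ extends continuously to the vertex, with a value independent of $\omega$. By \eqref{eq:holder} and \eqref{eq:hess}, we have $\partial_r^2\log(\tau_+\tau_-)=O(r^{2\kappa-2})$. Integrating twice shows that $\tau_\pm(0)\ne0$.

\subsection{The Grahame equation at an edge}

\begin{thm}\label{thm:edge}
If $\pi/2<\beta\le2\pi$ and $V\neq0$, then, as $r\to0$,
\[
\boxed{\sigma(r)\sim\frac{2^{2-\nu}\sinh(\nu V/2)}{\Gamma(\nu)\sin(\pi\nu/2)}\,r^{\nu-1}.}
\]
\end{thm}
\begin{proof}
For $\nu=1$ this is \eqref{eq:GC}, so assume $\nu\ne1$. In the variable $Z=z^\nu$, the function $u-V$ vanishes on the real axis and has Laplacian $O(|Z|^{2/\nu-2})$. Since $\nu<2$, this Laplacian is locally in $L^p$ for some $p>2$. The odd extension of $u-V$ is therefore $C^1$, and for some constant $D$,
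\[
u=V-Dr^\nu\sin\nu\phi+o(r^\nu),\qquad\sigma(r)=(\nu D+o(1))r^{\nu-1}.
\]
Interior estimates for $\epsilon^{-\nu}(u(\epsilon z)-V)$ allow us to differentiate the first expansion on the bisector $\phi=\beta/2$. With $n=\lceil\nu\rceil\in\{1,2\}$, we obtain there
\begin{equation}\label{eq:D1}
\db^nu=\Bigl(-\frac{D}{2\Gamma(-\nu)}+o(1)\Bigr)(-e^{i\beta/2})^n\,\Gamma(n-\nu)\,r^{\nu-n}.
\end{equation}

We compute the same derivative from \eqref{eq:sol}, with $\omega=\beta/2$, which is allowed because $\nu$ is not an odd integer. For $\alpha=\beta/2-it$ and $|t|\to\infty$, \eqref{eq:Tsym} gives
\[
T(\alpha)\sim T_\infty e^{-\nu|t|},\qquad T_\infty=2\sinh(\nu a)\cos(\pi\nu/2).
\]
Differentiating \eqref{eq:tau} yields
\[
\db^n\tau_\pm=\pm\int\Bigl(-\frac{e^{i\alpha}}2\Bigr)^nE_\alpha\,\tau_\pm[\chi_\alpha^2\mu_\omega]\,\dd\mu_\omega(\alpha)+O(1).
\]
Indeed, for $n=1$ there is no remainder. For $n=2$ we have $\nu>1$, so $e^{i\alpha}$ is $\mu_\omega$-integrable. Then $\db\tau_\pm$ is bounded, and so are the terms in which the two derivatives fall on different variables.

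As $r\to0$ and $t\to+\infty$, the function $\chi_\alpha^2$ tends boundedly to $1$, so that $\tau_\pm[\chi_\alpha^2\mu_\omega](z)\to\tau_\pm(0)$. Moreover,
\[
\int_0^\infty e^{(n-\nu)t-r\cosh t}\,\dd t\sim\Gamma(n-\nu)(r/2)^{\nu-n}\to\infty,
\]
while the atoms and any half-line $t\le t_0$ contribute $O(1)$. Hence
\[
\db^nu\sim\frac{2^{1-\nu}T_\infty}{\pi}\,(-e^{i\beta/2})^n\,\Gamma(n-\nu)\,r^{\nu-n}.
\]
Comparing with \eqref{eq:D1} gives $D=-2^{2-\nu}\Gamma(-\nu)T_\infty/\pi$. Euler's reflection formula concludes the proof.
\end{proof}

\subsection{The excess charge of a corner}
By Theorem~\ref{thm:main}, $\sigma(r)-2\sinh a$ decays exponentially, locally uniformly in $V$. Together with \eqref{eq:holder}, this shows that the excess charge of the two faces,
\[
q(\beta,V)\egaldef2\int_0^\infty\bigl(\sigma(r)-2\sinh a\bigr)\,\dd r,
\]
is finite and continuous in $V$. To compute it, we evaluate $p_+$ at the vertex:
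\[
Q(\theta)\egaldef p_+(0,\theta)=e^{a/2}\,\frac{\tau_+[\chi_\theta\mu_\omega](0)}{\tau_+(0)},\qquad\theta\in\Sigma,\quad|\omega-\Re\theta|<\pi.
\]
These conditions ensure that $|\Re(\theta-\alpha)|<\pi$ on the support of $\mu_\omega$. As in Lemma~\ref{lem:mu}, the value does not depend on $\omega$. So $Q$ is holomorphic in $\Sigma$ and bounded in closed substrips. It tends to $e^{a/2}$ as $\Im\theta\to-\infty$, since then $\chi_\theta\to1$. Point (2) of Lemma~\ref{lem:mu} and $\chi_{\beta-\theta}(\beta-\alpha)=-\chi_\theta(\alpha)$ give $p_-(0,\theta)=Q(\beta-\theta)$. Finally, as $x\to\infty$ on $\Gamma_1$, only the atom at $\pi/2$ survives, and
\[
p_\pm(x,\theta)\longrightarrow\ell_\pm(\theta)\egaldef\frac{\cos((\theta-\pi/2\mp ia)/2)}{\cos((\theta-\pi/2)/2)}\qquad(0\le\Re\theta\le\pi/2).
\]

\begin{prop}\label{prop:Q}
The function $Q$ satisfies the scalar boundary value problem
\begin{equation}\label{eq:RH}
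\boxed{\frac{Q(\theta)}{\ell_+(\theta)}=\frac{Q(-\theta)}{\ell_+(-\theta)},\qquad
\frac{Q(\beta-\theta)}{\ell_-(\theta)}=\frac{Q(\beta+\theta)}{\ell_-(-\theta)},\qquad\theta\in i\Rr.}
\end{equation}
With $\xi=\beta/2-\theta$, it is given in $\Sigma$ by $Q=e^{L}$, where
\begin{equation}\label{eq:L}
L(\theta)\egaldef\int_0^\infty\Bigl(\frac{(1-\cos ak)\cosh\xi k}{\cosh(\pi k/2)\sinh(\beta k/2)}-\frac{i\sin ak\,\sinh\xi k}{\sinh(\pi k/2)\cosh(\beta k/2)}\Bigr)\frac{\dd k}{2k}.
\end{equation}
\end{prop}
\begin{proof}
Let $\theta\in i\Rr$, and put $f_\pm=e^{-x\cos\theta/2}p_\pm/\ell_\pm$ on $\Gamma_1$. Since $\cos(\theta\mp ia)\ell_\mp/\ell_\pm=\cos\theta\pm i\sinh a$, equation \eqref{eq:laxx} becomes
\[
f_\pm'=\mp\frac{iu_y}4f_\pm-\frac12(\cos\theta\pm i\sinh a)f_\mp.
\]
This system is trace-free and even in $\theta$. The solutions associated with $\theta$ and $-\theta$ are both asymptotic to $e^{-x\cos\theta/2}(1,1)$. Their Wronskian is constant and tends to $0$, so they are proportional, and therefore equal. Letting $x\to0$ gives \eqref{eq:RH}.

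By \eqref{eq:int},
\[
\log\ell_+(\theta)=\int_0^\infty\frac{(1-\cos ak)\cosh((\theta-\pi/2)k)+i\sin ak\,\sinh((\theta-\pi/2)k)}{k\sinh\pi k}\,\dd k.
\]
It follows that
\[
\log\frac{\ell_+(\theta)}{\ell_+(-\theta)}=-\int_0^\infty\Bigl(\frac{1-\cos ak}{\cosh(\pi k/2)}-\frac{i\sin ak}{\sinh(\pi k/2)}\Bigr)\frac{\sinh\theta k}k\,\dd k=L(\theta)-L(-\theta).
\]
So $e^L$ satisfies the first relation in \eqref{eq:RH}. It satisfies the second as well, because $\theta\mapsto\beta-\theta$ has the same effect on $L$ as $a\mapsto-a$.

For $0\le\Re\theta\le\beta$, $L$ is the sum of Fourier integrals of uniformly integrable functions and of the term $\frac a\pi\int_0^1\sin(k\Im\xi)\,\dd k/k$. Hence $L$ is bounded there, and tends to $a/2$ as $\Im\theta\to-\infty$. The function $Qe^{-L}$ is thus bounded in this strip, and symmetric about $0$ and about $\beta$. It extends to a bounded entire function, which equals its limit $1$.
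\end{proof}

\begin{thm}\label{thm:charge}
Let $R(k)\egaldef\tanh(\beta k/2)/\tanh(\pi k/2)$. For all $\beta\in(0,2\pi]$ and $V=2a\in\Rr$,
\begin{equation}\label{eq:q}
\boxed{q(\beta,V)=4\int_0^\infty\Bigl((R-1)\cos ak+\Bigl(1-\frac1R\Bigr)(1-\cos ak)\Bigr)\frac{\sin ak}k\,\dd k.}
\end{equation}
\end{thm}
\begin{proof}
At $\theta_*=\pi/2+ia$, the coefficient $\cos(\theta_*-ia)$ vanishes. On $\Gamma_1$, equation \eqref{eq:laxx} then reads $\partial_xp_+=\frac i4(\sigma-2\sinh a)p_+$. As $\ell_+(\theta_*)=1/\cosh(a/2)$, integration gives
\[
Q(\theta_*)=\frac{e^{-iq/8}}{\cosh(a/2)}.
\]
Thus $q+8\Im L(\theta_*)\in16\pi\mathbb Z$. This quantity is continuous in $V$ and vanishes at $V=0$, so $q=-8\Im L(\theta_*)$. Substituting $\xi=(\beta-\pi)/2-ia$ in \eqref{eq:L} gives \eqref{eq:q}, because
\[
\frac{\sinh((\beta-\pi)k/2)}{\cosh(\pi k/2)\sinh(\beta k/2)}=1-\frac1R,\qquad
\frac{\sinh((\beta-\pi)k/2)}{\sinh(\pi k/2)\cosh(\beta k/2)}=R-1.\qedhere
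\]
\end{proof}

Integrating in $V$, we obtain the free energy, or line tension, of the corner:
\begin{equation}\label{eq:F}
F(\beta,V)\egaldef\int_0^Vq(\beta,v)\,\dd v=4\int_0^\infty\Bigl((R-1)\sin^2ak+\Bigl(1-\frac1R\Bigr)(1-\cos ak)^2\Bigr)\frac{\dd k}{k^2}.
\end{equation}

\begin{cor}\label{cor:polygon}
Let $\Omega$ be a bounded Lipschitz polygon with interior angles $\beta_j$, and let $u$ be the bounded solution of $\epsilon^2\Delta u=\sinh u$ in $\Omega$, with $u=V$ on $\partial\Omega$. There is $c>0$ such that, as $\epsilon\to0$ and locally uniformly in $V$,
\begin{align*}
\int_{\partial\Omega}\partial_nu&=2\sinh\frac V2\,\frac{|\partial\Omega|}\epsilon+\sum_jq(\beta_j,V)+O(e^{-c/\epsilon}),\\
\int_\Omega\Bigl(\frac{|\nabla u|^2}2+\frac{\cosh u-1}{\epsilon^2}\Bigr)&=4\Bigl(\cosh\frac V2-1\Bigr)\frac{|\partial\Omega|}\epsilon+\sum_jF(\beta_j,V)+O(e^{-c/\epsilon}).
\end{align*}
\end{cor}
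\begin{proof}
Dilate $\Omega$ by $1/\epsilon$. Suppose that, within a large distance $d$ of a boundary point, the dilated domain coincides with a wedge having this point as its vertex. Let $w$ be the difference between $u$ and the wedge solution. Then $\Delta|w|\ge|w|$ and $w=0$ on the faces, so $|w|\le2|V|I_0(r)/I_0(d)$, where $I_0$ is the modified Bessel function. Hence $w=O(e^{-d/2})$ for $r\le d/2$. The argument for \eqref{eq:holder} then gives $\nabla w=O(e^{-d/2}(1+r^{\kappa-1}))$ for $r\le d/4$.

Apply this at each vertex, with $d$ a small multiple of $1/\epsilon$. At the boundary points not yet covered, apply it with $\beta=\pi$ and a smaller multiple. Integrating over the boundary proves the first formula.

The energy is the minimum, over $w\in H_0^1(\Omega)$, of the integral of $|\nabla w|^2/2+\epsilon^{-2}(\cosh(V+w)-1)$. Its derivative in $V$ is therefore $\epsilon^{-2}\int_\Omega\sinh u=\int_{\partial\Omega}\partial_nu$, and the second formula follows by integration.
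\end{proof}

\section{Two extensions}\label{sec:ext}

\subsection{Nonlinear Robin conditions}
The integrable boundary conditions of \cite{GZ} read
\begin{equation}\label{eq:robin}
\partial_nu=B_je^{-u/2}-A_je^{u/2}\quad\text{on }\Gamma_j.
\end{equation}
We take $A_j,B_j>0$, and write $A_j=\cosh(a_j-b_j)$ and $B_j=\cosh(a_j+b_j)$ with $|\Im(a_j\pm b_j)|<\pi/2$. For $|\Re\xi|<\beta+\pi/2$, let
\[
\Psi(\xi)\egaldef\exp\int_0^\infty\frac{\cosh\xi k-\cosh(\pi k/2)}{\cosh(\pi k/2)\sinh\beta k}\,\frac{\dd k}k.
\]
For a face carrying \eqref{eq:robin}, we make the following substitutions in Section~\ref{sec:solving}:
\begin{gather*}
M_{a_j}\to\Psi M_{a_j}M_{b_j},\qquad\rho_{a_j}\to(1+\sin\alpha)\rho_{a_j}\rho_{b_j},\qquad\gamma_j\to\tanh\frac{a_j}2\tanh\frac{b_j}2,\\
S_j\to\sinh\frac{\nu a_j}2\sinh\frac{\nu b_j}2,\qquad C_j\to\cosh\frac{\nu a_j}2\cosh\frac{\nu b_j}2.
\end{gather*}
If some parameters are not real, we take $\omega\in[0,\beta]$ and define the weights by \eqref{eq:rec}.

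\begin{thm}
Let each face carry either a constant Dirichlet condition or condition \eqref{eq:robin}. Then $\Delta u=\sinh u$ has a unique bounded solution which is smooth on $W$. It is given by \eqref{eq:sol}, with the above substitutions.
\end{thm}
\begin{proof}
We may assume that at least one face carries \eqref{eq:robin}. Its right-hand side is decreasing in $u$. The maximum principle, with the radial barrier $I_0(r)+K_0(r)$, gives uniqueness of bounded solutions for the problem and for its linearizations. Large constants of either sign are super- and subsolutions. Existence and analytic dependence on the data follow as in Proposition~\ref{prop:exist}.

We have $\Psi(\pi/2)=1$, and Frullani's formula gives
\[
\log\Psi\Bigl(\beta-\frac\pi2\Bigr)=\int_0^\infty\Bigl(\tanh\frac{\beta k}2-\tanh\frac{\pi k}2\Bigr)\frac{\dd k}k=-\log\nu.
\]
Moreover,
\[
\log\frac{\Psi(\beta+\alpha)}{\Psi(\beta-\alpha)}=2\int_0^\infty\frac{\sinh\alpha k}{k\cosh(\pi k/2)}\,\dd k=\log\frac{1+\sin\alpha}{1-\sin\alpha}.
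\]
So Lemma~\ref{lem:mu} remains true, with the new weight $\gamma_1$ and the new factor $\rho$ in \eqref{eq:refl}. The behavior of the integrand at $k=0$ gives $\log|\Psi(\xi)|=-\nu|\Im\xi|/2+O(1)$, so that $\mu_\omega$ is finite.

Suppose first that all parameters are real and $b_j\neq0$. Replace $a_j$ by $ta_j$; at $t=0$, both $u$ and $\mu_\omega$ vanish. We check \eqref{eq:robin} for $\tilde u=2\log(\tau_+/\tau_-)$ on a compact part of $\Gamma_1$, for small $t$, writing $a=ta_1$ and $b=b_1$. We use the known principle that a B\"acklund transformation turns a Dirichlet condition into \eqref{eq:robin}, see e.g.\ \cite{BaSi}. For $\theta=\pi/2-ib$,
\[
\chi_\theta\Bigl(\frac\pi2\Bigr)=\tanh\frac b2,\qquad
(\cosh b+\sin\alpha)\chi_\theta(\alpha)=i\,\frac{\cosh^2b-\sin^2\alpha}{\cos\theta+\cos\alpha}.
\]
The second function is even, holomorphic and zero-free in $|\Re\alpha|<\pi/2$. Therefore $\mu^\circ=\mu_\omega/\chi_\theta$ satisfies the original equation \eqref{eq:refl}, and the associated solution equals $2a$ on $\Gamma_1$. With $p_\pm$ defined from $\mu^\circ$, we have $e^{\tilde u/2}=p_+/p_-$. Equation \eqref{eq:laxy} then gives, on $\Gamma_1$,
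\[
-\tilde u_y=\sin(\theta-ia)e^{-\tilde u/2}-\sin(\theta+ia)e^{\tilde u/2}=\cosh(a+b)e^{-\tilde u/2}-\cosh(a-b)e^{\tilde u/2},
\]
as required. The face $\Gamma_2$ is symmetric, and a Dirichlet face is covered by Proposition~\ref{prop:refl}. Since $\mu_\omega$ is finite, the Taylor coefficients $\tilde u_n$ are bounded. The proof of Theorem~\ref{thm:main} now yields $\tau_+=e^{u/2}\tau_-$.

Finally, $\mu_\omega$ is holomorphic and even in each of $a_j+b_j$ and $a_j-b_j$, hence analytic in $A_j,B_j>0$. The identity extends to all these values. Zeros are excluded as before, since $|\gamma_j|<1$.
\end{proof}

\subsection{The elliptic sine-Gordon equation}

\begin{thm}
Let $0\le V_1,V_2<\pi$. The problem $\Delta v=\sin v$, with $v=V_j$ on $\Gamma_j$, has a unique solution with values in $[0,\max V_j]$. For $a_j=iV_j/2$, the functions $\tau_\pm$ provided by point {\rm(4)} of Lemma~\ref{lem:mu} do not vanish on $W$, and $e^{iv/2}=\tau_+/\tau_-$.
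\end{thm}
\begin{proof}
The constants $0$ and $\max V_j$ give existence for the data $tV_j$, $0\le t\le1$. Let $v,v'$ be solutions with values between these constants, for parameters $t,t'$. With the notation of Proposition~\ref{prop:exist},
\[
v-v'=(t-t')U+\Gr\bigl((1-c)(v-v')\bigr),\qquad c=\frac{\sin v-\sin v'}{v-v'}\in[-1,1],
\]
where $c=\cos v$ if $v=v'$. The functions $w=\pi-v$ and $\pi-v'$ take values in a compact subset of $(0,\pi]$. By strict concavity of the sine, $-\Delta w+cw=\sin w+cw\ge\delta$ for some $\delta>0$. Hence
\[
\Gr\bigl((1-c)w\bigr)\le\frac{w}{1+\delta/(2\pi)}.
\]
So $h\mapsto\Gr((1-c)h)$ is a strict contraction for the norm $\sup|h/w|$. This proves uniqueness, continuity in $t$, and invertibility of the linearized problem. Thus $v$ is analytic in $t\in[0,1]$.

For small $t$, the function $iv$ is the holomorphic extension of the solution of \eqref{eq:PB} to the data $itV_j$. Therefore $\tau_+=e^{iv/2}\tau_-$ for small $t$, and by analyticity up to $t=1$. Zeros are excluded as in Theorem~\ref{thm:main}.
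\end{proof}

\section{Comparison between the linear and nonlinear theories}\label{sec:comp}

\subsubsection*{$\bullet$ Weak potentials:}
To first order in the data, $G=\rho_a=1$, and \eqref{eq:sol} reduces to the Sommerfeld integral $4\int E_\alpha\,\dd\mu_\omega$. Formula \eqref{eq:q} gives
\[
q(\beta,V)=-V\int_0^\infty\frac{4\sinh((\pi-\beta)k)}{\sinh\pi k\,\cosh\beta k}\,\dd k+O(V^3),
\]
where the integral is the corner constant of \cite{BS}.

\subsubsection*{$\bullet$ Strong potentials:}
In the linear theory, the excess charge is proportional to $V$. In the nonlinear theory it saturates: applying Dirichlet's integral to \eqref{eq:q}, with $R(0)=\beta/\pi$, we find
\[
\lim_{V\to+\infty}q(\beta,V)=\beta-\frac{\pi^2}\beta.
\]
By contrast, the edge amplitude in Theorem~\ref{thm:edge} grows like $e^{\nu V/2}$. At the rim of a thin plate, $\sigma(r)\sim4\sinh(V/4)/\sqrt{\pi r}$.

\subsubsection*{$\bullet$ Far field:}
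If $\beta>\pi$ and $\pi/2<\phi<\beta-\pi/2$, the measure $\mu_\phi$ has no atoms, and Laplace's method gives
\[
u=\bigl(T(\phi)+o(1)\bigr)\sqrt{\frac8{\pi r}}\;e^{-r}\qquad(r\to\infty).
\]
So $T$ is the nonlinear counterpart of a diffraction coefficient.

\subsubsection*{$\bullet$ Elementary solutions:}
The density $T$ vanishes identically exactly when $H(\alpha+\pi)=-H(\alpha)$. For nonzero data, inspection of the poles shows that this means that $V_1=V_2$ and $\nu$ is an odd integer, as in the linear theory. Then $u$ is a $\nu$-soliton solution. For $\beta=\pi/3$ and $\gamma=\tanh(V/4)$, the atoms are at $\pi/2$, $\pi/6$ and $-\pi/6$, with weights $\gamma$, $-3\gamma(1+3\gamma^2)/(3+\gamma^2)$ and $\gamma$. Direct integration of this elementary solution gives $q=-16\arctan(\gamma/\sqrt3)$, in agreement with \eqref{eq:q}.

\subsubsection*{$\bullet$ Prescribed charge:}
The linear problem can also be solved for a nonzero constant value of $\partial_nu$. In the nonlinear problem this condition is not of the form \eqref{eq:robin}, and our results do not cover it.

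\appendix
\section{Differential identities for the determinants}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:lax}]
When the density is replaced by Riemann sums, the series \eqref{eq:tau} converge to the original ones, locally uniformly with all derivatives. We may therefore assume that $\mu=\sum_j\mu_j\delta_{\alpha_j}$ is a finite sum, with complex $\alpha_j$. Let $\lambda_j=e^{i\alpha_j}$, $\Lambda=\operatorname{diag}(\lambda_j)$, $\zeta=e^{i\theta}$, and
\[
\be_j=(\lambda_j\mu_jE_{\alpha_j})^{1/2},\quad\bff=\Lambda^{-1}\be,\quad\bg=(\zeta+\Lambda)^{-1}\be,\quad K_{jl}=\frac{2\be_j\be_l}{\lambda_j+\lambda_l}.
\]
Then $\tau_\pm=\det(1\pm K)$. Since $E_{\alpha_j}=\exp(-(\lambda_j\bar z+z/\lambda_j)/2)$, we have
\[
\db\be=-\tfrac14\Lambda\be,\qquad\partial\be=-\tfrac14\bff,\qquad\db K=-\tfrac12\be\be^T,\qquad\partial K=-\tfrac12\bff\bff^T.
\]
Put $\bv_\pm=(1\pm K)^{-1}\be$ and $d_\pm=\be^T\bv_\pm$. Then $\db\log\tau_\pm=\mp d_\pm/2$ and $\db u=-(d_++d_-)$. The basic relation is
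\begin{equation}\label{eq:rank}
\Lambda(1\pm K)-(1\mp K)\Lambda=\pm2\be\be^T.
\end{equation}
Taking determinants gives $1\mp2\bff^T\bv_\pm=e^{\mp u/2}$. Next, multiply \eqref{eq:rank} by $(1\mp K)^{-1}$ on the left and by $(1\pm K)^{-1}$ on the right. Applying the result to $\bff$, and its transpose to $\be$, we get
\[
\Lambda(1\pm K)^{-1}\bff=e^{\mp u/2}\bv_\mp,\qquad(1\pm K)^{-1}\Lambda\be=\Lambda\bv_\mp\mp2d_\mp\bv_\pm.
\]
Differentiating the definition of $\bv_\pm$ now yields
\begin{equation}\label{eq:dv}
\partial\bv_\pm=-\tfrac14e^{\mp u}\Lambda^{-1}\bv_\mp,\qquad\db\bv_\pm=-\tfrac14\Lambda\bv_\mp\mp\tfrac12(\db u)\bv_\pm.
\end{equation}
Hence $\partial d_\pm=\mp\frac18(1-e^{\mp u})$ and $\db(d_+-d_-)=\frac12(\db u)^2$. These are the first and third identities in \eqref{eq:hess}. The second follows from the symmetry $(z,\alpha)\mapsto(\bar z,-\alpha)$.

We have $\chi_\theta(\alpha_j)=(\zeta-\lambda_j)/(\zeta+\lambda_j)$ and $K(\zeta-\Lambda)=(\zeta+\Lambda)K-2\be\be^T$, so that
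\[
m_\pm\egaldef\frac{\tau_\pm[\chi_\theta\mu]}{\tau_\pm[\mu]}=\frac{\det(1\pm K\mp2\bg\be^T)}{\det(1\pm K)}=1\mp2\bg^T\bv_\pm.
\]
Using \eqref{eq:dv} together with $\Lambda\bg=\be-\zeta\bg$ and $\Lambda^{-1}\bg=(\bff-\bg)/\zeta$, we find
\[
\db m_\pm=\mp\frac{\db u}2m_\pm+\frac\zeta4(m_\pm-m_\mp),\qquad\partial m_\pm=\frac1{4\zeta}\bigl(m_\pm-e^{\mp u}m_\mp\bigr).
\]
Since $p_\pm=e^{\pm u/4}m_\pm$, $\partial_x=\partial+\db$ and $\partial_y=i(\partial-\db)$, these are equations \eqref{eq:laxx} and \eqref{eq:laxy}.
\end{proof}

\end{document}
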